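\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Wd}[1]{W^{1,#1}_{0,\mathrm{div}}}

\begin{document}

\title[Steady non-Newtonian flows under singular forcing]{The sharp threshold for a-priori estimates of steady very weak solutions to non-Newtonian Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
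We study steady incompressible flows with a monotone stress tensor of $p$-growth and a force $\dv f$, where $f\in L^q$ and $q$ lies below the duality exponent $p'$. For $q$ close to $p'$ we prove existence of very weak solutions and a-priori estimates whenever $q\ge \frac{d(3-p)}{2(p-1)}$. In three dimensions this covers every $p>\frac95$, and so includes shear thinning fluids. For stresses that are linear at infinity we reach all $q\ge\frac32$ on Lipschitz domains. The threshold is sharp: below it we construct smooth compactly supported solutions with unbounded gradients whose forces converge in $L^q$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $1<p<\infty$. This paper deals with the system
\begin{equation}\label{NS}
\begin{cases}
\dv(u\otimes u)-\dv A(x,\e u)+\nabla\pi=-\dv f&\text{in }\Omega,\\
\dv u=0&\text{in }\Omega,\\
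u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $\pi$, where $\e u$ is the symmetric part of $\nabla u$. The stress $A:\Omega\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is a Carath\'eodory function such that
\begin{align}
A(x,z)\cdot z&\ge C_1|z|^p-C_3,\label{coer}\\
|A(x,z)|&\le C_2|z|^{p-1}+C_3,\label{bound}\\
(A(x,z_1)-A(x,z_2))\cdot(z_1-z_2)&\ge0.\label{mon}
\end{align}
For $f\in L^{p'}(\Omega)$, weak solutions exist by the theory of monotone operators if $p>\frac{3d}{d+2}$ \cite{Lions}, and by Lipschitz truncation if $p>\frac{2d}{d+2}$ \cite{DMS}. Our forces satisfy only $f\in L^q(\Omega)$ with $1<q<p'$. One then expects
\[
\nabla u\in L^r(\Omega),\qquad r:=q(p-1)<p,
\]
so that $u$ is not an admissible test function.

Estimates of this kind for the $p$-Laplacian, with $q$ near $p'$, go back to Lewis \cite{Lewis} and to Iwaniec and Sbordone \cite{IS}. An existence theory based on weighted estimates was built in \cite{BDS,BS}, and in \cite{BBS} for Stokes systems that are linear at infinity. The convective term was included by M\^indril\u a and Schwarzacher \cite{MS}, whose results are, as far as we know, the best available for nonlinear $A$. For $d=3$ they prove existence and a-priori estimates in two cases.
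\begin{itemize}
\item \cite[Theorem 2.2]{MS}: $p>2$, $q$ is close to $p'$, and the left-hand side of \eqref{mon} is bounded below by $C_1|z_1-z_2|^p-C_3$.
\item \cite[Theorem 2.4]{MS}: $p=2$, $q\ge\frac{12}7$, $\Omega$ is of class $C^1$, and both $A$ and $\partial_zA$ are asymptotic to a Newtonian law as $|z|\to\infty$.
\end{itemize}
They leave the case $p<2$ open. For the Newtonian law itself, existence is known for $q\ge\frac32$; see \cite{Serre,Kim,ARB}.

Scaling suggests the right range. If $A(z)=|z|^{p-2}z$ and $p<3$, the equations are invariant under
\begin{equation}\label{scal}
u_\ell(x)=\ell^{-\frac{p-1}{3-p}}u(x/\ell),\qquad (\pi_\ell,f_\ell)(x)=\ell^{-\frac{2(p-1)}{3-p}}(\pi,f)(x/\ell),
\end{equation}
and the $L^q$ norm of $f$ is preserved exactly when $q$ equals
\begin{equation}\label{qd}
q_d:=\frac{d\,(3-p)_+}{2(p-1)}.
\end{equation}
Note that $q_d<p'$ if and only if $p>\frac{3d}{d+2}$, and that $q_3=\frac32$ for $p=2$. Scaling alone decides nothing, since the energy estimate for $q=p'$ holds for every $p$. We show that for $q<p'$ the exponent $q_d$ is nevertheless the exact threshold for a-priori estimates.

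\begin{definition}
A pair $(u,\pi)\in(\Wd1(\Omega)\cap L^2(\Omega))\times L^1_0(\Omega)$ with $|\e u|^{p-1}\in L^1(\Omega)$ is a \textbf{very weak solution} of \eqref{NS} if
\begin{equation}\label{weak}
\int_\Omega\big(A(\cdot,\e u)-u\otimes u-f\big)\cdot\nabla\varphi=\int_\Omega\pi\dv\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
\end{definition}

\subsection*{Outline of the paper}
The results are stated in Section 2, and Section 3 collects the tools. The a-priori estimates occupy Section 4, and Section 5 passes to the limit in an approximating system. The counterexamples are constructed in the appendix.

\section{Main results}
\noindent
Given $f\in L^q(\Omega)$, we write throughout
\[
h:=(1+|f|)\chi_\Omega,\qquad F:=1+\int_\Omega|f|^q,\qquad\omega:=(Mh)^{q-p'},
\]
where $M$ is the maximal operator. The weight $\omega$ is the one used in \cite{MS}.

\subsection{Existence and a-priori estimates for the $p$-Navier--Stokes system}
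Put $n=d$, except that $n=3$ if $d=2\le p$. Define $q_n$ by \eqref{qd} with $n$ in place of $d$.

\begin{theorem}\label{T1}
Let $A$ satisfy \eqref{coer}--\eqref{mon}. There is $\e_0=\e_0(d,p,\Omega,C_1,C_2,C_3)>0$, which can be chosen uniformly for $p$ in compact subsets of $(1,\infty)$, with the following property. If
\[
p'-\e_0\le q<p',\qquad q\ge q_d,\qquad f\in L^q(\Omega),
\]
then \eqref{NS} has a very weak solution $(u,\pi)\in\Wd r(\Omega)\times L^q_0(\Omega)$. If $q>q_d$, then with $\beta:=\frac{p'-q_n}{q-q_n}$ it satisfies
\begin{align}
\int_\Omega|\nabla u|^r&\le c\,F^{\beta q/p'},\label{est1}\\
\int_\Omega|\pi|^q+\int_\Omega\big(|\nabla u|^p+|\pi|^{p'}\big)\omega&\le c\,F^{\max\{1,\frac{2\beta}{p-1}\}},\label{est2}
\end{align}
where $c=c(d,p,q,\Omega,C_1,C_2,C_3)$. If $q=q_d$, both left-hand sides are bounded uniformly for $f$ in compact subsets of $L^q(\Omega)$. The bounds for $\int_\Omega|\nabla u|^r$ hold for every very weak solution with $u\in W^{1,r}_0(\Omega)$.
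\end{theorem}

The range of $q$ is nonempty for every $p>\frac{3d}{d+2}$. Since $\e_0$ is locally uniform, it contains the endpoint $q_d$ when $p$ is close to $\frac{3d}{d+2}$. For $d=3$ the theorem therefore replaces $p>2$ by $p>\frac95$, and it needs no monotonicity beyond \eqref{mon}.

The bounds improve as well. For $2<p<3$, the exponent of $F$ in \cite{MS} tends to $\frac1{p-2}$ as $q\to p'$. The exponents in \eqref{est1} and \eqref{est2} tend to the smaller numbers $1$ and $\frac2{p-1}$. For $p\ge3$, \eqref{est1} is linear in $F$.

\subsection{Existence and a-priori estimates for $p=2$}
We say that $A$ is a \emph{power law at infinity} if, for some $\nu>0$,
\begin{equation}\label{inf}
\lim_{|z|\to\infty}\frac{|A(x,z)-\nu|z|^{p-2}z|}{|z|^{p-1}}=0\qquad\text{uniformly in }x.
\end{equation}
For $p=2$ this is the first of the two asymptotic conditions of \cite{MS}.

\begin{theorem}\label{T2}
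Let $p=2$ and let $A$ satisfy \eqref{coer}--\eqref{mon} and \eqref{inf}. Assume that either
\begin{enumerate}[(i)]
\item $d=3$ and $s:=\frac32\le q<2$, or
\item $d=2$, $\Omega$ is of class $C^1$, and $1<s<q<2$.
\end{enumerate}
Then for each $f\in L^q(\Omega)$ there is a very weak solution $(u,\pi)\in\Wd q(\Omega)\times L^q_0(\Omega)$. If $q>s$ and $\beta:=\frac{2-s}{q-s}$, every solution in this class satisfies
\begin{equation}\label{est3}
\int_\Omega|\nabla u|^q\le cF^{\beta q/2},\qquad\int_\Omega|\pi|^q\le cF^{\beta q}.
\end{equation}
If $\Omega$ is of class $C^1$, the solution we construct also satisfies
\begin{equation}\label{est4}
\int_\Omega(|\nabla u|^2+|\pi|^2)\,\omega\le cF^{2\beta}.
\end{equation}
Here $c=c(q,s,\Omega,A)$. If $q=s=\frac32$, the same integrals are bounded uniformly for $f$ in compact subsets of $L^{3/2}(\Omega)$.
\end{theorem}

Both proofs split the solution at a variable level. The convective term then leads to a superlinear inequality for a scale invariant quantity, which vanishes as the level tends to infinity. We close the estimate by a continuity argument in the level. Separating a finite energy part from a small singular part is an idea of C.~P.~Calder\'on \cite{Cal}, and it is applied to the force in \cite{MS}.

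\subsection{Failure of the estimates below the threshold}

\begin{theorem}\label{T3}
Let $1<p<3$ and $1<q<p'$, and let $A$ satisfy \eqref{bound} and \eqref{inf}. There are solutions $(u_k,\pi_k)$ of \eqref{NS} with $u_k\in C_0^\infty(\Omega)$ and forces $f_k\in L^\infty(\Omega)$ such that
\begin{equation}\label{ce1}
\Big(1+\int_\Omega|f_k|^q\Big)^{-1}\int_\Omega|\e u_k|^r\to\infty .
\end{equation}
If $q<q_d$, they can be chosen so that
\begin{equation}\label{ce2}
f_k\to A(\cdot,0)\ \text{ in }L^q(\Omega)\qquad\text{and}\qquad\int_\Omega|\e u_k|^r\to\infty.
\end{equation}
\end{theorem}

Suppose that $A$ satisfies \eqref{coer}--\eqref{mon} and \eqref{inf}, and that $p'-\e_0\le q<p'$. Theorems \ref{T1} and \ref{T3} give two equivalences for solutions in $W^{1,r}_0(\Omega)$:
\begin{itemize}
\item they are bounded over compact sets of forces in $L^q(\Omega)$ if and only if $q\ge q_d$;
\item they satisfy the Stokes-type estimate $\int_\Omega|\nabla u|^r\le cF$ if and only if $p\ge3$.
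\end{itemize}
In particular, for $p\le\frac{3d}{d+2}$ there is no a-priori estimate for any $q\in(1,p')$. For $p=2$ and $d=3$, the first equivalence holds for all $q\in(1,2)$. Thus $\frac32$ is optimal even for the classical Navier--Stokes equations.

\begin{remark}
Theorem \ref{T3} disproves a-priori estimates, not existence. We do not decide whether, for $q<q_d$, every force admits some solution in $W^{1,r}_0(\Omega)$. Nor do we claim that the powers of $F$ are optimal for $p<3$, beyond the fact that the power in \eqref{est1} cannot be $1$.
\end{remark}

\section{Notations and preliminary results}
\subsection{Notation}
Functions on $\Omega$ are extended by zero, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. The space $L^s_0$ consists of the functions with mean zero, and $\Wd s$ is the closure of the solenoidal test functions. We use $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv G)_i=\partial_jG_{ij}$. The uncentred maximal operator on $\R^d$ is $M$, and $\A_s$ is the Muckenhoupt class.

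\subsection{Preliminary results}

\textbf{Weights.} For $1<s<\infty$ and $\omega\in\A_s$, the operator $M$ and the Calder\'on--Zygmund operators are bounded on $L^s_\omega(\R^d)$. If $0\ne g\in L^1$ and $0<\alpha<1$, the Coifman--Rochberg theorem gives
\begin{equation}\label{CR}
\fint_B(Mg)^\alpha\le c(d,\alpha)\inf_B(Mg)^\alpha\qquad\text{for all balls }B.
\end{equation}
Hence $(Mg)^{-\alpha(s-1)}\in\A_s$, with a constant that is uniform for $\alpha\le\frac12$. See \cite[Chapter V]{Stein}.

\textbf{Korn's inequality and the pressure.} Let $\omega\in\A_s$. By \cite[Theorems 5.2 and 5.15]{DRS}, we have $\|\nabla v\|_{L^s_\omega}\le c\|\e v\|_{L^s_\omega}$ for $v$ with zero trace. Moreover there is a linear right inverse $\mathcal B$ of the divergence, which maps test functions of mean zero to test functions and satisfies $\|\nabla\mathcal Ba\|_{L^s_\omega}\le c\|a\|_{L^s_\omega}$ for all such $s$ and $\omega$. For a matrix field $G$ define $\Pi G$, with mean zero, by
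\[
\int_\Omega a\,\Pi G=\int_\Omega G\cdot\nabla\mathcal Ba\qquad\text{for all $a$ of mean zero.}
\]
By duality, $\Pi$ is bounded on $L^s_\omega(\Omega)$. If $G\in L^s$ annihilates the gradients of solenoidal test functions, then $\Pi G$ is the associated pressure. So the pressure in \eqref{weak} is
\begin{equation}\label{pres}
\pi=\Pi\big(A(\cdot,\e u)-f-u\otimes u\big)
\end{equation}
whenever the argument lies in some $L^s$ with $s>1$. These constants depend on $\omega$ only through its $\A_s$ constant. By extrapolation they are locally uniform in $s$.

\textbf{Riesz potentials.} Let $I_1g(x)=\int_\Omega|x-y|^{1-d}|g(y)|\,dy$. Then $|v|\le cI_1(\nabla v)$ for $v\in W^{1,1}_0(\Omega)$. As $\Omega$ is bounded, the following holds for any $n\ge d$. If $1<s<n$, then $\|I_1g\|_{s^*}\le c\|g\|_s$ with $s^*=\frac{ns}{n-s}$. If $g=g_1+g_2$ and $1\le s_1,s_2<n$, then
\begin{equation}\label{hed}
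I_1g(x)\le c\rho\,Mg(x)+c\sum_{i=1}^2\rho^{1-n/s_i}\|g_i\|_{s_i}\qquad(x\in\Omega,\ \rho>0).
\end{equation}
This is Hedberg's inequality \cite{Hed}: split the integral at $|x-y|=\rho$ and apply H\"older's inequality to the outer part.

\textbf{Lipschitz truncation.} For $u\in W^{1,1}_0(\Omega)$ and $\lambda>0$, put
\[
m:=\chi_\Omega M(\nabla u),\qquad O_\lambda:=\{m>\lambda\}.
\]
There is $u_\lambda\in W^{1,\infty}_0(\Omega)$ such that, almost everywhere,
\begin{equation}\label{lip}
u_\lambda=u\ \text{ and }\ \nabla u_\lambda=\nabla u\ \text{ outside }O_\lambda,\qquad|\nabla u_\lambda|\le c\min\{m,\lambda\};
\end{equation}
see \cite{AF,DMS}. Indeed, the bounds $|u(x)-u(y)|\le c|x-y|(m(x)+m(y))$ and $|u(x)|\le c\,m(x)\operatorname{dist}(x,\partial\Omega)$ in $\Omega$ show that $u$ is $c\lambda$-Lipschitz on $\R^d\setminus O_\lambda$, up to a null set, and one extends it. We do not need $u_\lambda$ to be solenoidal.

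\textbf{The linear Stokes system.} Let $\Omega$ and $s$ be as in Theorem \ref{T2}. For $G\in L^s(\Omega)$ there is exactly one $v\in\Wd s(\Omega)$ such that $\nu\int\e v\cdot\nabla\varphi=\int G\cdot\nabla\varphi$ for all solenoidal test functions $\varphi$, and
\begin{equation}\label{stokes}
\|\nabla v\|_s\le c\|G\|_s.
\end{equation}
For Lipschitz domains in $\R^3$ see \cite{BrSh,MW}, and for $C^1$ domains see \cite[Theorem 1.4]{BBS}. If $\Omega$ is of class $C^1$ and $\omega\in\A_2$, then also $\|\nabla v\|_{L^2_\omega}\le c\|G\|_{L^2_\omega}$ \cite[Theorem 1.5]{BBS}.

\textbf{The biting div--curl lemma.} We use the following case of \cite[Theorem 1.9]{BBS}.

\begin{theorem}\label{dc}
Let $B$ be a ball, let $\omega\in\A_p$, and let $u_k\in W^{1,1}(B)$ be solenoidal. Assume that $\nabla u_k$ and $S_k$ are bounded in $L^p_\omega(B)$ and $L^{p'}_\omega(B)$, with weak $L^1$ limits $\nabla u$ and $S$. Assume that $\int_BS_k\cdot\nabla\varphi_k\to0$ whenever $\varphi_k\in W^{1,\infty}_0(B)$ are solenoidal and $\nabla\varphi_k\rightharpoonup^*0$ in $L^\infty$. Then there are a subsequence and sets $B_j\subset B$ with $|B\setminus B_j|\to0$ such that $S_k\cdot\nabla u_k\,\omega\rightharpoonup S\cdot\nabla u\,\omega$ in $L^1(B_j)$ for every $j$.
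\end{theorem}

\textbf{A continuity argument.}

\begin{lemma}\label{cont}
Let $X:[1,\infty)\to[0,\infty)$ be continuous with $X(t)\to0$ as $t\to\infty$. Let $D$ be nonincreasing, and suppose that $X\le C(D+X^{1+\theta})$ with $\theta>0$. There is $\delta_0(C,\theta)>0$ such that $D(t_0)\le\delta_0$ implies $X\le2CD$ on $[t_0,\infty)$.
\end{lemma}
\begin{proof}
Put $x_0=(2C)^{-1/\theta}$ and $\delta_0=x_0/(4C)$. If $t\ge t_0$ and $X(t)\le x_0$, then $X(t)\le2CD(t)\le x_0/2$. So $X$ omits $(x_0/2,x_0]$ on $[t_0,\infty)$. Being continuous and small at infinity, it stays below $x_0$ there.
\end{proof}

\section{A-priori estimates}
\noindent
In Sections 4.1--4.3 we write $\tau:=p-r$ and $\sigma:=p'-q$, so that $\tau=(p-1)\sigma$. We assume that $q\ge q_d$ and that $\e_0$ is so small that
\begin{equation}\label{small}
\tau\le\tfrac1{2d}\min\{1,p-1\},\qquad\sigma\le\tfrac12\min\{p-1,p'-1\}.
\end{equation}
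Then $q$ and $r$ stay away from $1$. The condition $q\ge q_d$ gives $W^{1,r}_0(\Omega)\subset L^{2q}(\Omega)$. Further restrictions on $\e_0$ arise in three absorption arguments. Each involves only constants that are independent of $q$ and locally uniform in $p$.

\subsection{An estimate at each level}
For $\kappa\ge1$ and $t\ge0$ define
\[
w_\kappa(t)=\min\{1,\kappa/t\}^\tau,\qquad\Phi_\kappa(t)=t^pw_\kappa(t)=\min\{t^p,\kappa^\tau t^r\},\qquad\Psi_\kappa(t)=\min\{t^{p'},\kappa^\tau t^q\}.
\]
Thus $\Psi_\kappa(t^{p-1})=\Phi_\kappa(t)$. For $g\ge0$ and $0<\delta\le1$ we have
\begin{equation}\label{young}
g\,t\,w_\kappa(t)\le\delta\,\Phi_\kappa(t)+\delta^{1-p'}\Psi_\kappa(g).
\end{equation}
This is clear if $g\le\delta t^{p-1}$. Otherwise use that $t\,w_\kappa(t)$ is increasing, and replace $t$ by $(g/\delta)^{1/(p-1)}$. Next, split $G$ at the height $\kappa^{p-1}$ and use the bounds for $\Pi$ on $L^{p'}$ and $L^q$. This gives
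\begin{equation}\label{modular}
\int_\Omega\Psi_\kappa(|\Pi G|)\le c\int_\Omega\Psi_\kappa(|G|).
\end{equation}
For a very weak solution with $u\in W^{1,r}_0(\Omega)$ we put
\[
\E(\kappa)=\int_\Omega\Phi_\kappa(m),\qquad\F(\kappa)=\int_\Omega\Psi_\kappa(h),\qquad H=(I_1m)^2+|\Pi(u\otimes u)|.
\]
Note that $\E(\kappa)<\infty$ and $\F(\kappa)\ge|\Omega|$. As in \cite{Lewis,BS,MS}, we average a family of tests by truncations over the level. Here the average runs only over the levels above $\kappa$.

\begin{lemma}\label{level}
If $\e_0$ is small, then for all $\kappa\ge1$
\begin{equation}\label{lev}
\E(\kappa)\le c\,\F(\kappa)+c\,\tau\kappa^\tau\int_{O_\kappa}H\,m^{1-\tau},
\end{equation}
where $c$ is independent of $q$ and $\kappa$.
\end{lemma}
\begin{proof}
By approximation, $u_\lambda$ is admissible in \eqref{weak}. Since $\dv u=0$, we have $\int(u_\lambda\otimes u)\cdot\nabla u_\lambda=0$. Therefore
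\[
\Big|\int_\Omega(u\otimes u)\cdot\nabla u_\lambda\Big|=\Big|\int_{O_\lambda}\big((u-u_\lambda)\otimes u\big)\cdot\nabla u_\lambda\Big|\le c\lambda\int_{O_\lambda}(I_1m)^2,
\]
because $|u|+|u_\lambda|\le cI_1m$ by \eqref{lip}. Put $\pi_1=\Pi(A(\cdot,\e u)-f)$. As $\dv u_\lambda=0$ outside $O_\lambda$, \eqref{coer}, \eqref{bound} and \eqref{pres} give
\[
\int_{\Omega\setminus O_\lambda}|\e u|^p\le c+c\int_{\Omega\setminus O_\lambda}hm+c\lambda\int_{O_\lambda}\big(h+m^{p-1}+|\pi_1|+H\big).
\]
We want to replace $|\e u|$ by $m$ on the left. Korn's inequality for $u_\lambda$ yields
\[
\int_{\Omega\setminus O_\lambda}|\nabla u|^p\le c\int_{\Omega\setminus O_\lambda}|\e u|^p+c\lambda^p|O_\lambda|.
\]
On $\Omega\setminus O_\lambda$ we have $m\le M(\chi_{\Omega\setminus O_\lambda}\nabla u)+\min\{\lambda,M(\chi_{O_\lambda}\nabla u)\}$. The weak $L^1$ bound for $M$ implies $\int\min\{\lambda,Mg\}^p\le c\lambda^{p-1}\|g\|_1$. Together with the $L^p$ bound for $M$, we arrive at
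\begin{equation}\label{lam}
\int_{\Omega\setminus O_\lambda}m^p\le c+c\int_{\Omega\setminus O_\lambda}hm+c\lambda^{p-1}\int_{O_\lambda}m+c\lambda\int_{O_\lambda}\big(h+m^{p-1}+|\pi_1|+H\big).
\end{equation}
Integrate \eqref{lam} against the probability measure $d\mu=\tau\kappa^\tau\lambda^{-1-\tau}d\lambda$ on $(\kappa,\infty)$. We have $\mu\{\lambda\ge t\}=w_\kappa(t)$ and, for $j\in\{1,p-1\}$,
\[
\int_{\{\lambda<t\}}\lambda^j\,d\mu\le\frac{2\tau}j\,t^jw_\kappa(t)\chi_{\{t>\kappa\}}.
\]
Hence
\[
\E(\kappa)\le c+c\tau\E(\kappa)+c\int_\Omega(h+\tau|\pi_1|)\,m\,w_\kappa(m)+c\tau\kappa^\tau\int_{O_\kappa}Hm^{1-\tau}.
\]
By \eqref{young} with $\delta=1$, \eqref{modular} and \eqref{bound}, we have $\int|\pi_1|m\,w_\kappa(m)\le c(\E(\kappa)+\F(\kappa))$. Apply \eqref{young} with small $\delta$ to the term containing $h$. For small $\tau$, all multiples of $\E(\kappa)$ are absorbed.
\end{proof}

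\subsection{A-priori estimates for \eqref{NS}: general $p$}

\begin{proposition}\label{P1}
Every very weak solution with $u\in W^{1,r}_0(\Omega)$ satisfies the bounds for $\int_\Omega|\nabla u|^r$ stated in Theorem \ref{T1}.
\end{proposition}
\begin{proof}
Since $(1-\tau)q'=r$, H\"older's inequality gives
\begin{equation}\label{hol}
\int_{O_\kappa}Hm^{1-\tau}\le\|H\|_{L^q(O_\kappa)}\|m\|_{L^r(O_\kappa)}^{1-\tau}.
\end{equation}

\emph{The case $p\ge3$.} Here $2q\le r$, so $\|H\|_q\le c\|m\|_r^2$. Moreover $3-\tau\le r$. Lemma \ref{level} with $\kappa=1$ gives
\[
\|m\|_r^r\le|\Omega|+\E(1)\le cF+c\tau\|m\|_r^{3-\tau}\le cF+c\tau\|m\|_r^r.
\]
For small $\tau$ this proves \eqref{est1}, because $\beta q/p'=1$.

\emph{The case $p<3$.} Put $r_n=(p-1)q_n=\frac n2(3-p)$. Then $r_n\le r<p<n$. In the exceptional case $d=2\le p$, we have $r_n\le\frac32<r$ by \eqref{small}. The inequality $r\ge r_n$ is equivalent to $r^*\ge2q$, where Sobolev exponents are taken with respect to $n$.

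Fix $\kappa$ and set $N=\kappa^{-p}\E(\kappa)$, $m_2=m\chi_{O_\kappa}$ and $m_1=m-m_2$. Then
\begin{equation}\label{N}
\|m_1\|_p\le\kappa N^{1/p},\qquad\|m_2\|_r\le\kappa N^{1/r},\qquad|O_\kappa|\le N.
\end{equation}
We can write $u\otimes u=G_1+G_2$ with $|G_i|\le c(I_1m_i)^2$. By the mapping properties of $I_1$ and $\Pi$, it follows that $H\le H_1+H_2$ with
\[
\|H_1\|_{p^*/2}\le c\kappa^2N^{2/p},\qquad\|H_2\|_{r^*/2}\le c\kappa^2N^{2/r}.
\]
Both Lebesgue exponents are at least $q$, so H\"older's inequality on $O_\kappa$ gives $\|H\|_{L^q(O_\kappa)}\le c\kappa^2N^{1/q+2/n}$. By \eqref{hol} and \eqref{N}, the last term of \eqref{lev} is at most $c\kappa^3N^{1+2/n}$. Define
\[
X(\kappa)=\kappa^{r_n-p}\E(\kappa)=\kappa^{r_n}N,\qquad D(\kappa)=\kappa^{r_n-p}\F(\kappa).
\]
Since $3-p=2r_n/n$, we have shown that
\begin{equation}\label{key}
X\le C\big(D+X^{1+2/n}\big)\qquad\text{on }[1,\infty).
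\end{equation}
The function $\kappa^{r_n-p}\Phi_\kappa(t)=\min\{\kappa^{r_n-p}t^p,\kappa^{r_n-r}t^r\}$ is at most $t^r$ and decreases to $0$ as $\kappa\to\infty$. Thus $X$ and $D$ are continuous, nonincreasing and tend to $0$.

Fix $\delta\le\delta_0$ and choose $\kappa_0\ge1$ with $D(\kappa_0)\le\delta$. Lemma \ref{cont} gives
\begin{equation}\label{k0}
X(\kappa_0)\le2C\delta,\qquad\E(\kappa_0)\le2C\F(\kappa_0)\le c\min\{\kappa_0^{p-r_n},\kappa_0^\tau F\}.
\end{equation}
Splitting at the height $\kappa_0$, we obtain
\[
\int_\Omega m^r\le\kappa_0^{-\tau}\E(\kappa_0)+c\,\E(\kappa_0)^{r/p}\le cF+c\,\kappa_0^{(p-r_n)q/p'}.
\]
If $q>q_d$, then $r>r_n$ and $D(\kappa)\le c\kappa^{r_n-r}F$. So we may take
\begin{equation}\label{k1}
\kappa_0=c_\delta F^{1/(r-r_n)},\qquad\text{which gives}\qquad\kappa_0^{p-r_n}=cF^\beta.
\end{equation}
As $\beta q/p'\ge1$, \eqref{est1} follows. If $q=q_d$, then for every $k$
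\[
D(\kappa)\le\kappa^{-\tau}k^{p'}|\Omega|+\int_{\{h>k\}}h^q.
\]
Hence one $\kappa_0$ serves for all $f$ in a given compact subset of $L^q(\Omega)$.
\end{proof}

\subsection{Weighted estimates}
For $d=3$, the next lemma is essentially \cite[Theorem 4.1]{MS}. We give a short proof in all dimensions, using the relative truncation of \cite{BS}. By \eqref{small}, $\omega\in\A_p\cap\A_{p'}$ with constants independent of $q$ and $f$. Also $\omega\le1$ in $\Omega$.

\begin{lemma}\label{wl}
Let $g\in L^{p'}(\Omega)$, and let $(u,\pi)\in\Wd p(\Omega)\times L^{p'}_0(\Omega)$ solve $-\dv A(\cdot,\e u)+\nabla\pi=-\dv g$. If $\e_0$ is small, then
\[
\int_\Omega(|\nabla u|^p+|\pi|^{p'})\,\omega\le c\int_\Omega(1+|g|^{p'})\,\omega.
\]
\end{lemma}
\begin{proof}
Take a Whitney covering $(Q_i)$ of the bounded open set $U=\{x\in\R^d:Mh>\lambda\}$, and a partition of unity $(\psi_i)$ subordinate to $(\frac98Q_i)$. Let $\bar u_i$ be the mean of $u$ over $\frac98Q_i$ if $\frac54Q_i\subset\Omega$, and let $\bar u_i=0$ otherwise. In the second case $u$ vanishes on a fixed portion of $\frac32Q_i$. So in both cases Poincar\'e's inequality bounds $u-\bar u_i$ on $\frac98Q_i$ by $\nabla u$ on $\frac32Q_i$. Consequently
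\[
v:=u-\sum_i\psi_i(u-\bar u_i)\in W^{1,p}_0(\Omega),
\]
and $\nabla v=\nabla u$ outside $U$. On $Q_i$ we have
\[
|\nabla v|=\Big|\sum_j(\bar u_j-\bar u_i)\otimes\nabla\psi_j\Big|\le c\inf_{Q_i}M(\nabla u).
\]

A fixed dilate of $Q_i$ meets $\R^d\setminus U$, so \eqref{CR} gives $\fint_{Q_i}(Mh)^{1/2}\le c\lambda^{1/2}$. Hence there is $L=L(d)>1$ such that $Mh\le L\lambda$ on at least half of $Q_i$. With $G=(|A(\cdot,\e u)|+|g|+|\pi|)\chi_\Omega$, this implies
\[
\int_UG|\nabla v|\le c\sum_i|Q_i|\inf_{Q_i}MG\,\inf_{Q_i}M(\nabla u)\le c\int_{\{\lambda<Mh\le L\lambda\}}MG\,M(\nabla u).
\]
Testing the equation with $v$, we obtain
\[
\int_{\Omega\setminus U}|\e u|^p\le c\int_{\Omega\setminus U}(1+|g||\nabla u|)+c\int_{\{\lambda<Mh\le L\lambda\}}MG\,M(\nabla u).
\]
Integrate against $\sigma\lambda^{-1-\sigma}d\lambda$ over $(0,\infty)$. Then
\[
\int_\Omega|\e u|^p\omega\le c\int_\Omega(1+|g||\nabla u|)\,\omega+c\,(L^\sigma-1)\int_{\R^d}MG\,M(\nabla u)\,\omega.
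\]
The weighted bound for $\Pi$ gives $\int|\pi|^{p'}\omega\le c\int(1+|\nabla u|^p+|g|^{p'})\omega$. By the weighted bounds for $M$, the last integral above has the same majorant. Now use the weighted Korn inequality and Young's inequality. For small $\sigma$ we can absorb the finite quantity $\int|\nabla u|^p\omega$.
\end{proof}

\begin{proposition}\label{P2}
Let $u\in\Wd p(\Omega)$ solve \eqref{NS} with a bounded force $\tilde f$ satisfying $|\tilde f|\le|f|$. Then all the bounds of Theorem \ref{T1} hold, with $F$ and $\omega$ formed from $f$ and with constants independent of $\tilde f$.
\end{proposition}
\begin{proof}
The function $\F$ is monotone in $|f|$, so the proof of Proposition \ref{P1} applies with the level $\kappa_0$ chosen for $f$. Since $p>\frac{3d}{d+2}$, we have $W^{1,p}_0\subset L^{2p'}$. Apply Lemma \ref{wl} with $g=\tilde f+u\otimes u$. As $h^{p'}\omega\le h^q$,
\begin{equation}\label{w1}
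\int_\Omega(|\nabla u|^p+|\pi|^{p'})\,\omega\le cF+c\int_\Omega|u|^{2p'}\omega.
\end{equation}
If $p\ge3$, then $W^{1,r}_0\subset L^3\subset L^{2p'}$ by \eqref{small}. The last integral is then at most $cF^{2p'/r}=cF^{2\beta/(p-1)}$.

Let $p<3$, and take $\kappa=\kappa_0$ in \eqref{N}. Outside $O_\kappa$ we have $u=u_\kappa$, and \eqref{lip} gives
\[
\int_{\Omega\setminus O_\kappa}|u|^{2p'}\le c\|\nabla u_\kappa\|_p^{2p'}\le c\,\E(\kappa)^{2/(p-1)}.
\]
For $x\in O_\kappa$ apply \eqref{hed} to $\nabla u$, with exponents $p$ and $r$ and with $\rho^n=N(\kappa/m(x))^{r_n}$. By \eqref{N} and $r_n\le r<p$,
\[
|u(x)|\le c\rho\Big(m+\kappa(m/\kappa)^{r_n/p}+\kappa(m/\kappa)^{r_n/r}\Big)\le c\rho\,m(x).
\]
Since $\rho^n=X(\kappa)m^{-r_n}$, this reads
\[
|u|^2\le c\,X(\kappa)^{2/n}m^{p-1}\qquad\text{on }O_\kappa.
\]
By \eqref{k0} and the weighted bound for $M$, we get $\int_{O_\kappa}|u|^{2p'}\omega\le c\delta^{2p'/n}\int_\Omega|\nabla u|^p\omega$. Fix $\delta$ so small, independently of $f$, that this can be absorbed in \eqref{w1}. The left-hand side of \eqref{w1} is then at most $cF+c\kappa_0^{2(p-r_n)/(p-1)}$, and we insert \eqref{k1} if $q>q_d$.

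Finally, in both cases $|\pi|^q\le|\pi|^{p'}\omega+(Mh)^q$, which bounds $\int|\pi|^q$.
\end{proof}

\subsection{A-priori estimates for \eqref{NS}: the case $p=2$}

\begin{proposition}\label{P3}
In the setting of Theorem \ref{T2}, every very weak solution with $u\in W^{1,q}_0(\Omega)$ satisfies the stated unweighted bounds. If $u\in W^{1,2}_0(\Omega)$ solves \eqref{NS} with a bounded force $\tilde f$, $|\tilde f|\le|f|$, these bounds hold independently of $\tilde f$. So does the weighted bound, if $\Omega$ is of class $C^1$.
\end{proposition}
\begin{proof}
For $t>0$ consider the $K$-functionals
\begin{align*}
K(t)&=\inf\{\|\nabla a\|_2+t\|\nabla b\|_s:\ u=a+b,\ a\in\Wd2,\ b\in\Wd s\},\\
K_f(t)&=\inf\{\|f_1\|_2+t\|f_2\|_s:\ f=f_1+f_2\}.
\end{align*}
They are continuous and nondecreasing. By density, $K(t)/t$ and $K_f(t)/t$ decrease to $0$. Since $K_{\tilde f}\le K_f$, the argument below also covers the force $\tilde f$.

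\emph{Step 1: an inequality for $K$.} Fix $t$ and choose decompositions that realize the infima up to a factor $2$. In both cases of the theorem,
\[
\|a\|_{2s'}\le c\|\nabla a\|_2,\qquad\|b\|_{2s}\le c\|\nabla b\|_s.
\]
By \eqref{inf} and \eqref{bound}, $|A(x,z)-\nu z|\le\eta|z|+C_\eta$ for every $\eta>0$. Thus $u$ solves the linear Stokes system with right-hand side $a\otimes a+G_1+G_2$, where
\[
|G_1|\le|f_1|+C_\eta+\eta|\nabla a|+2|a||b|,\qquad|G_2|\le|f_2|+\eta|\nabla b|+|b|^2.
\]
It follows that
\[
\Lambda:=\|G_1\|_2+t\|G_2\|_s\le c\big(K_f+C_\eta+\eta K+K^2/t\big).
\]
Let $\tilde b\in\Wd s$ be the Stokes solution for $G_2$, and let $\tilde a\in\Wd2$ be the one for $a\otimes a+G_1\in L^2$. By uniqueness, $u=\tilde a+\tilde b$. By \eqref{stokes}, $t\|\nabla\tilde b\|_s\le c\Lambda$.

Test the equation for $\tilde a$ with $\tilde a=a+b-\tilde b$. Since $\int(a\otimes a)\cdot\nabla a=0$,
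\[
\|\nabla\tilde a\|_2^2\le c\|G_1\|_2^2+c\|a\|_{2s'}^2\|\nabla(b-\tilde b)\|_s\le c\Lambda^2+c\,\frac{K^2}t(K+\Lambda).
\]
Therefore $K\le\|\nabla\tilde a\|_2+t\|\nabla\tilde b\|_s\le c\Lambda+\frac12K+cK^2/t$. Fixing $\eta$ small, we conclude that
\[
K(t)\le C\big(1+K_f(t)+K(t)^2/t\big).
\]
Lemma \ref{cont} applies to $X=K(t)/t$ and $D=(1+K_f(t))/t$. If $\delta\le\delta_0$, $t_0\ge1$ and $D(t_0)\le\delta$, it gives
\begin{equation}\label{Kt}
K(t)\le2C(1+K_f(t))\quad(t\ge t_0),\qquad K(t_0)\le2C\delta t_0.
\end{equation}

\emph{Step 2: the unweighted bounds.} If $q=s$, one $t_0$ serves for a compact set of forces, and $\|\nabla u\|_s\le cK(1)\le ct_0$.

Let $q>s$. Splitting $f$ at a height $k$ gives
\[
K_f(t)\le k^{1-q/2}F^{1/2}+t\,k^{1-q/s}F^{1/s}.
\]
Choosing $k=c_\delta F^{1/(q-s)}$, we see that $t_0=c'_\delta F^{\beta/2}$ is admissible. Recall that $L^q=(L^2,L^s)_{\theta,q}$ with $\frac1q=\frac{1-\theta}2+\frac\theta s$. The $K$-functional of $\nabla u$ for this couple is bounded by $ctK(t_0)$ for $t\le1$, by $K(t_0)$ for $1\le t\le t_0$, and by \eqref{Kt} for $t\ge t_0$. Taking the norm of $t^{-\theta}$ times this bound in $L^q(dt/t)$, we get
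\[
\|\nabla u\|_q\le c(t_0+\|f\|_q)\le cF^{\beta/2}.
\]
In both cases \eqref{pres} and $\|u\|_{2q}\le c\|\nabla u\|_q$ give $\|\pi\|_q\le c(1+\|f\|_q+\|\nabla u\|_q^2)$.

\emph{Step 3: the weighted bound.} Let $\Omega$ be of class $C^1$ and let $u\in W^{1,2}_0(\Omega)$. We have $\omega\in\A_2$. Apply the weighted Stokes estimate and absorb $A(\cdot,\e u)-\nu\e u$. With the weighted bound for $\Pi$, this gives \eqref{w1} for $p=2$.

By \eqref{Kt}, we can write $u=a+b$ with $\|\nabla a\|_2\le c\delta t_0$ and $\|\nabla b\|_s\le c\delta$. Optimizing $\rho$ in \eqref{hed} yields
\[
|b|^2\le c\|\nabla b\|_{d/2}M(\nabla b)\le c\delta M(\nabla b).
\]
Using $\nabla b=\nabla u-\nabla a$ and $\omega\le1$, we get
\[
\int_\Omega|u|^4\omega\le ct_0^4+c\delta^2\int_\Omega|\nabla u|^2\omega.
\]
For small $\delta$, the left-hand side of \eqref{est4} is thus at most $c(F+t_0^4)$.
\end{proof}

\section{Existence of very weak solutions}
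\noindent
We now complete the proofs of Theorems \ref{T1} and \ref{T2}. The passage to the limit follows the scheme of \cite{BDS,BBS,MS}.

\subsection{The approximating system}
Let $f_k=f\chi_{\{|f|\le k\}}$. Since $p>\frac{3d}{d+2}$, there are weak solutions $(u_k,\pi_k)\in\Wd p\times L^{p'}_0$ of \eqref{NS} with force $f_k$ \cite{Lions}. By Propositions \ref{P2} and \ref{P3}, they obey the asserted estimates uniformly in $k$. Along a subsequence,
\[
u_k\rightharpoonup u\ \text{ in }\Wd r,\qquad\pi_k\rightharpoonup\pi\ \text{ and }\ A(\cdot,\e u_k)\rightharpoonup\overline A\ \text{ in }L^q.
\]
The embedding $W^{1,r}_0\subset L^{2q}$ with $q>1$ shows that $u_k\to u$ in $L^2$. Thus \eqref{weak} holds with $\overline A$ in place of $A(\cdot,\e u)$. All estimates pass to $(u,\pi)$ by lower semicontinuity.

\subsection{A local weighted bound}
To identify $\overline A$, we need a weight $\tilde\omega\in\A_p$ with $\tilde\omega\le1$ in $\Omega$ such that
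\begin{equation}\label{loc}
\sup_k\int_B|\nabla u_k|^p\,\tilde\omega<\infty\qquad\text{for every ball }B\Subset\Omega.
\end{equation}
The weight $\omega$ has this property, except possibly in case (i) of Theorem \ref{T2} when $\Omega$ is merely Lipschitz.

In that case $u_k\to u$ in $L^{5/2}$. So for a subsequence, $1+|f_k|+|u_k|^2\le\tilde h$ in $\Omega$ with some $\tilde h\in L^{5/4}(\Omega)$. Put $\tilde\omega=(M\tilde h)^{-3/4}\in\A_2$. Then $\int\tilde h^2\tilde\omega<\infty$.

Let $\zeta\in C_0^\infty(\Omega;[0,1])$ equal $1$ on $B$, and set
\[
v_k=\zeta u_k,\qquad G_k=A(\cdot,\e u_k)-\nu\e u_k-f_k-u_k\otimes u_k.
\]
On $\R^3$ we have
\[
-\tfrac\nu2\Delta v_k+\nabla(\zeta\pi_k)=\dv(\zeta G_k)+R_k,\qquad\dv v_k=u_k\cdot\nabla\zeta.
\]
Here $R_k$ is supported in $\operatorname{supp}\zeta$ and is bounded in $L^{3/2}$, since $G_k$, $\pi_k$, $u_k$ and $\nabla u_k$ are. The Fourier transform represents $\nabla v_k$ as a sum of Calder\'on--Zygmund operators applied to $\zeta G_k$ and $u_k\cdot\nabla\zeta$, plus a term bounded by $cI_1R_k$. The functions $u_k$ and $I_1R_k$ are bounded in $L^2(\Omega)$, and $|\zeta G_k|\le\eta|\nabla v_k|+c_{\eta,\zeta}\tilde h$. Hence
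\[
\|\nabla v_k\|_{L^2_{\tilde\omega}}\le c\eta\|\nabla v_k\|_{L^2_{\tilde\omega}}+C,
\]
with $c$ independent of $\eta$, and $C$ independent of $k$. The left-hand side is finite, so a small $\eta$ gives \eqref{loc}.

\subsection{Establishing the non-linearity}
Fix $B\Subset\Omega$ and put $S_k=A(\cdot,\e u_k)$. For $\varphi_k$ as in Theorem \ref{dc},
\[
\int_BS_k\cdot\nabla\varphi_k=\int_B(f_k+u_k\otimes u_k)\cdot\nabla\varphi_k\to0,
\]
because $f_k+u_k\otimes u_k$ converges strongly in $L^1$. By \eqref{loc} and \eqref{bound}, Theorem \ref{dc} applies. For each symmetric matrix $z$ we obtain
\[
0\le(S_k-A(\cdot,z))\cdot(\e u_k-z)\,\tilde\omega\ \rightharpoonup\ (\overline A-A(\cdot,z))\cdot(\e u-z)\,\tilde\omega\qquad\text{in }L^1(B_j).
\]
Let $z$ run through a countable dense set and use the continuity of $A(x,\cdot)$. For almost every $x\in B$,
\[
(\overline A(x)-A(x,z))\cdot(\e u(x)-z)\ge0\qquad\text{for all }z.
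\]
Taking $z=\e u(x)\pm ty$ and letting $t\downarrow0$ shows that $\overline A(x)=A(x,\e u(x))$. This proves Theorems \ref{T1} and \ref{T2}.\qed

\appendix
\section{Construction of the counterexamples}
\noindent
Let $1<p<3$, $1<q<p'$ and $S(z)=|z|^{p-2}z$. We perturb a fast steady Euler flow by thin jets along its streamlines, chosen so that their Reynolds stress cancels the viscous stress of the flow. Cancelling a stress by oscillations is the basic step of convex integration \cite{DLS}. Concentrated oscillations were used against viscosity in \cite{BV}, in \cite{Luo,Zhao} for steady flows, and in \cite{BMS} for power-law fluids. Those works iterate the step to obtain rough solutions. We perform it once, and the gain comes from the inequality
\[
\frac1q+\frac1r=\frac{p'}q>1.
\]

\subsection{A density lemma}
Let $\T=\R^2/(2\pi\mathbb Z)^2$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $a\odot b=a\otimes b+b\otimes a$. Put
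\[
\psi=\cos x_1+\cos x_2,\qquad V=\nabla^\perp\psi=(\sin x_2,-\sin x_1),\qquad\mathcal N=\{PI+\nabla^2\chi:\ P,\chi\in C^\infty(\T)\}.
\]
The divergence of an element of $\mathcal N$ is a gradient. We write $\equiv$ for equality modulo $\mathcal N$. Then $V\otimes V\equiv0$, as one sees with $\chi=-\cos x_1\cos x_2-\frac18(\cos2x_1+\cos2x_2)$.

\begin{lemma}\label{dense}
The tensors $b^2V\otimes V+V\odot\nabla^\perp\varphi+Z$, with $b,\varphi\in C^\infty(\T)$ and $Z\in\mathcal N$, are dense in $L^q(\T;\R^{2\times2}_{\rm sym})$.
\end{lemma}
\begin{proof}
For smooth $B$ and a constant $c$,
\[
BV\otimes V+V\odot\nabla^\perp\varphi=(B+2c)V\otimes V+V\odot\nabla^\perp(\varphi-c\psi).
\]
Taking $c$ large, we may replace $b^2$ by an arbitrary smooth function. So the tensors form a linear space. Let a symmetric $E\in L^{q'}$ annihilate this space. Then, in the sense of distributions,
\[
\operatorname{tr}E=0,\qquad EV\cdot V=0,\qquad\operatorname{curl}(EV)=0,\qquad\dv\dv E=0.
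\]
By the Hahn--Banach theorem it suffices to show that $E=0$.

Write $\sin x_1+i\sin x_2=\xi=\sqrt\rho\,e^{i\theta}$ and $\mu=\cos x_1-\cos x_2$. We work in the open set of full measure where $\psi\mu\sin x_1\sin x_2\ne0$. There $(\psi,\mu)$ are local coordinates, and
\[
\rho=2-\tfrac12(\psi^2+\mu^2),\qquad\psi\mu=-\rho\cos2\theta,\qquad\sin2\theta\ne0.
\]
The two algebraic conditions on $E$ mean that, for a scalar function $y$,
\[
E=y\begin{pmatrix}-\sin2\theta&\cos2\theta\\ \cos2\theta&\sin2\theta\end{pmatrix},\qquad\text{and then}\qquad EV=y\nabla\psi.
\]
The third condition says that locally $y=y(\psi)$. With $\partial=\partial_1-i\partial_2$, the fourth says that $\operatorname{Im}\partial^2(ye^{2i\theta})=0$.

We have $\partial\xi=\psi$, $\partial\bar\xi=\mu$, $\partial\psi=-\bar\xi$ and $\partial\mu=-\xi$. Since $e^{2i\theta}=\xi/\bar\xi$, these identities give
\[
\partial e^{2i\theta}=\frac{\psi-\mu e^{2i\theta}}{\bar\xi},\qquad\partial^2e^{2i\theta}=2\Big(1+\frac{\mu^2}\rho\Big)e^{4i\theta}.
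\]
Hence
\[
\partial^2(ye^{2i\theta})=\rho y''+(\mu e^{2i\theta}-2\psi)y'+2\Big(1+\frac{\mu^2}\rho\Big)e^{4i\theta}y.
\]
The imaginary part equals $\mu\sin2\theta\,(y'-ky)$, where $k=4\psi(\rho+\mu^2)\rho^{-2}$. Thus $y'=ky$. Differentiating in $\mu$ gives $y\,\partial_\mu k=0$. But
\[
\partial_\mu k=4\psi\mu\,(3\rho+2\mu^2)\rho^{-3}\ne0,
\]
so $y=0$.
\end{proof}

\subsection{A periodic solution}

\begin{lemma}\label{per}
For every $\eta>0$ there are $\varphi,P,\chi\in C^\infty(\T)$ such that
\begin{equation}\label{vg}
v=\nabla^\perp\varphi,\qquad g=\nu S(\e v)-v\otimes v+PI+\nabla^2\chi
\end{equation}
satisfy $\int_\T|g|^q<\eta\int_\T|\e v|^r$.
\end{lemma}
\begin{proof}
Let $\gamma>0$. By Lemma \ref{dense} there are smooth $b$ and $W=\nabla^\perp\varphi_0$ with
\begin{equation}\label{app}
b^2V\otimes V+V\odot W\equiv S(\e V)+R_0,\qquad\|R_0\|_{L^q(\T)}\le\gamma.
\end{equation}
Let $G$ be a smooth $1$-periodic function with $\int_0^1G=0$ and $\int_0^1(G')^2=1$, and let $\alpha>0$. Both will be chosen below. For large $\lambda$ set
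\[
w=\lambda^{-1}\nabla^\perp\big(b\,G(\lambda\psi)\big)=b\,G'(\lambda\psi)V+\lambda^{-1}G(\lambda\psi)\nabla^\perp b,\qquad U=V+\frac\alpha\lambda w+\frac{\alpha^2}{\lambda^2}W.
\]
The terms $O(\lambda^{-1})$ below are uniform on $\T$, with $b,W,G,\alpha$ fixed. First,
\begin{equation}\label{eU}
\e U=\e V+\tfrac\alpha2\,b\,G''(\lambda\psi)\,V\odot\nabla\psi+O(\lambda^{-1}).
\end{equation}

Let $B$ be smooth on $\T$, and let $\Gamma$ be smooth and $1$-periodic. Expand $\lambda^{-2}\nabla^2(B\,\Gamma(\lambda\psi))\equiv0$ and use $V\otimes V=|V|^2I-\nabla\psi\otimes\nabla\psi$. This gives
\[
B\,\Gamma''(\lambda\psi)V\otimes V\equiv\lambda^{-1}\Gamma'(\lambda\psi)\big(\nabla B\odot\nabla\psi+B\nabla^2\psi\big)+\lambda^{-2}\Gamma(\lambda\psi)\nabla^2B.
\]
We apply this with $B=b$, $\Gamma'=G$, and with $B=b^2$, $\Gamma''=(G')^2-1$. Periodic primitives exist because of the normalization of $G$. We find
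\[
\lambda V\odot w\equiv G(\lambda\psi)T+O(\lambda^{-1}),\qquad w\otimes w\equiv b^2V\otimes V+O(\lambda^{-1}),
\]
where $T=2\nabla b\odot\nabla\psi+2b\nabla^2\psi+V\odot\nabla^\perp b$ does not depend on $G$, $\alpha$ or $\lambda$. Together with $V\otimes V\equiv0$ and \eqref{app}, this yields
\begin{equation}\label{UU}
\frac{\lambda^2}{\alpha^2}\,U\otimes U\equiv S(\e V)+R_0+\alpha^{-1}G(\lambda\psi)T+O(\lambda^{-1}).
\end{equation}

Fix $G_0\in C_0^\infty(0,1)$ with $\int G_0=0$ and $\int(G_0')^2=1$. For $0<\delta<1$ take
\[
G(t)=\delta^{1/2}G_0(t/\delta)\ \text{ on }[0,1],\qquad\alpha=\delta^{\frac32-\frac1r+\vartheta},\qquad2\vartheta:=\frac1q+\frac1r-1>0.
\]
Then
\[
\int_0^1|\alpha G''|^r=c\,\delta^{\vartheta r},\qquad\int_0^1|\alpha^{-1}G|^q=c\,\delta^{\vartheta q}.
\]
The image of Lebesgue measure under $\psi$ is absolutely continuous. Therefore $\fint_\T\Theta(\lambda\psi)\to\int_0^1\Theta$ as $\lambda\to\infty$, for every continuous $1$-periodic $\Theta$. Choosing first $\delta$ small and then $\lambda$ large, we make both $\int_\T|\e U-\e V|^r$ and the $L^q$ norm of the last two terms of \eqref{UU} as small as we like.

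As $\e V$ is bounded, for each $\gamma'>0$ we have $|S(\e U)-S(\e V)|^q\le\gamma'+C_{\gamma'}|\e U-\e V|^r$. So we can arrange that, for some $Z\in\mathcal N$,
\[
\|S(\e U)-S(\e V)\|_{L^q(\T)}\le\gamma,\qquad\Big\|S(\e U)-\frac{\lambda^2}{\alpha^2}U\otimes U+Z\Big\|_{L^q(\T)}\le3\gamma.
\]
Finally let $v=RU$ with $R^{3-p}=\nu\lambda^2/\alpha^2$. Then
\[
\nu S(\e v)-v\otimes v=\nu R^{p-1}\Big(S(\e U)-\frac{\lambda^2}{\alpha^2}U\otimes U\Big).
\]
Thus $g$ can be chosen with $\|g\|_{L^q}\le3\gamma\nu R^{p-1}$, while $\|S(\e v)\|_{L^q}\ge R^{p-1}(\|S(\e V)\|_{L^q}-\gamma)$. Since $\e V\not=0$ and $|S(z)|^q=|z|^r$, a small $\gamma$ proves the lemma.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{cs}
For every $\eta>0$ there are $v,\varpi\in C_0^\infty(\R^d)$ and a bounded, compactly supported $g$ such that $\dv v=0$,
\[
\dv(v\otimes v)-\dv\big(\nu S(\e v)\big)+\nabla\varpi=-\dv g\qquad\text{and}\qquad\int_{\R^d}|g|^q<\eta\int_{\R^d}|\e v|^r.
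\]
\end{lemma}
\begin{proof}
Let $d=2$. Any pair of the form \eqref{vg} solves the equation with $\varpi=-P-\Delta\chi$. Multiply the functions $\varphi,P,\chi$ of Lemma \ref{per} by a cut-off that equals $1$ on $[0,2\pi L]^2$ and vanishes outside the unit neighbourhood of this square, with derivatives bounded uniformly in $L$. Define $v$ and $g$ again by \eqref{vg}. Both integrals equal $L^2$ times their periodic values, up to $O(L)$. So the strict inequality persists for large $L$.

Let $d\ge3$ and write $x=(x',x'')\in\R^2\times\R^{d-2}$. Denote by $I'$ and $I''$ the corresponding projection matrices. Let $v_2,g_2,P,\chi$ be the compactly supported planar objects just obtained, regarded as functions of $x'$.

Since $q>1$, there is $P_0\in C_0^\infty(\R^2)$ with $\int P_0=\int P$ and arbitrarily small $L^q$ norm. Choose $Y\in C_0^\infty(\R^2;\R^2)$ with $\dv Y=P-P_0$. Let $\zeta=\zeta(x'')$ be a cut-off of the same kind for $[0,L]^{d-2}$, and put
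\[
v=\zeta\,(v_2,0),\qquad g=\nu S(\e v)-v\otimes v+\nabla^2(\zeta\chi)+\zeta PI'+\zeta P_0I''+\nabla\zeta\otimes(Y,0).
\]
Then $\dv v=0$. The divergence of the last three terms of $g$ is
\[
\zeta\nabla P+P_0\nabla\zeta+(P-P_0)\nabla\zeta=\nabla(\zeta P).
\]
Hence the equation holds with $\varpi=-\zeta P-\Delta(\zeta\chi)$. For $x''\in[0,L]^{d-2}$ we have $g=g_2+P_0I''$ and $|\e v|=|\e v_2|$. The remaining region contributes $O(L^{d-3})$ to both integrals. Choose first $P_0$ small and then $L$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix $\eta\in(0,1)$, take $v,\varpi,g$ from Lemma \ref{cs}, and rescale them by \eqref{scal}. For small $\ell$, the domain $\Omega$ contains $J_\ell\ge c\ell^{-d}$ disjoint translates of their joint support. Let $u,\pi,f_0$ be the sums of $J$ such translates, where $1\le J\le J_\ell$, and subtract from $\pi$ its mean. Then
\[
\mathcal Y:=\int_\Omega|\e u|^r=J\,\ell^{\,d-dq/q_d}\int_{\R^d}|\e v|^r,\qquad\int_\Omega|f_0|^q\le\eta\mathcal Y.
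\]
The pair $(u,\pi)$ solves \eqref{NS} with the bounded force $f=f_0+A(\cdot,\e u)-\nu S(\e u)$. By \eqref{inf} and \eqref{bound},
\[
|A(x,z)-A(x,0)-\nu S(z)|^q\le\eta|z|^r+C_\eta\chi_{\{z\ne0\}}.
\]
Moreover $|\operatorname{supp}u|\le c_vJ\ell^d=c_v'\,\ell^{dq/q_d}\mathcal Y$. So for all sufficiently small $\ell$, and every $J\le J_\ell$,
\[
\int_\Omega|f-A(\cdot,0)|^q\le c(q)\,\eta\,\mathcal Y.
\]
For $J=J_\ell$ we have $\mathcal Y\to\infty$ as $\ell\to0$. Choosing $\ell$ so that $\mathcal Y\ge1/\eta$, and letting $\eta\to0$, proves \eqref{ce1}.

If $q<q_d$, the contribution of a single translate to $\mathcal Y$ tends to $0$ with $\ell$. For small $\ell$ we can therefore choose $J$ with $\eta^{-1/2}\le\mathcal Y\le2\eta^{-1/2}$. Then $\int_\Omega|f-A(\cdot,0)|^q\le c\,\eta^{1/2}$, and letting $\eta\to0$ proves \eqref{ce2}.\qed

\end{document}
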